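\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{emptythm}{}[section]

\newcommand{\too}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tm}{\underline{\Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HM}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Chow}{\mathfrak{Chow}}

\newenvironment{stmt}[1]
{\par\medbreak\noindent{\bfseries #1.}\ \itshape}{\par\medbreak}

\begin{document}

\title[Sylow subgroups and Chow motives]
{Sylow subgroups and Chow motives of geometrically rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Gille characterizes the geometrically rational surfaces over a
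perfect field whose integral Chow motive is zero dimensional: they are those
with a zero cycle of degree one and an invertible Picard module. We give a
short proof, which uses neither algebraic $K$-theory nor Rost nilpotence. A
determinant of size at most two shows that such a surface becomes rational
over finite extensions of coprime degrees, and the blow-up formula does the
rest. We also reprove the further equivalent conditions found by Gille and
Colliot-Th\'el\`ene.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $S$ be a geometrically rational surface over a perfect field~$k$. Fix an
algebraic closure~$\bar{k}$, and put $G_{k}:=\Gal(\bar{k}/k)$ and
$\bar{S}:=\bar{k}\times_{k}S$. A $G_{k}$-lattice, such as $\Pic\bar{S}$, is
{\it invertible} if it is a direct summand of a lattice with a $G_{k}$-stable
basis. Let $\Chow(k)$ be the category of effective Chow motives over~$k$ with
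integral coefficients. An object of it is {\it $0$-dimensional} if it is a
direct summand of $\bigoplus_{i=0}^{n}(\Spec E_{i})(i)$ for some \'etale
$k$-algebras~$E_{i}$.

\medbreak

In this note we give a new proof of the main theorem of Gille~\cite{Gi15}.

\begin{stmt}{Theorem A}
The motive of a geometrically rational $k$-surface~$S$ is $0$-dimensional in
$\Chow(k)$ precisely when $S$ carries a $0$-cycle of degree~$1$ and the
$G_{k}$-lattice $\Pic\bar{S}$ is invertible.
\end{stmt}

The difficulty is to show that the two conditions are sufficient. The proof
in~\cite{Gi15} descends a decomposition of the motive from $\bar{k}$ to~$k$. It
uses Bloch's exact sequence~\cite{Bl81}, a vanishing theorem which
Colliot-Th\'el\`ene~\cite{CT83} derived from Hilbert's Theorem~90 for~$K_{2}$,
Merkurjev's theorem on cycle modules~\cite{Me08}, and Rost nilpotence for
geometrically rational surfaces~\cite{Gi10,Gi14}. In characteristic~$0$
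Rosenschon and Sawant~\cite{RoSa18} have since given a shorter proof of the
last ingredient, based on \'etale motivic cohomology and the norm residue theorem.

\smallbreak

We use none of these results. Our geometric input is the classical description
of minimal surfaces, together with the rationality of those which have a point
and degree at least~$5$. The new observation is that a minimal surface with
invertible Picard lattice has degree at least~$5$ as soon as $G_{k}$ acts on
this lattice through a $p$-group. For instance, in Picard rank one the rank~$n$
of $\Pic\bar{S}$ turns out to be a prime power dividing the degree $10-n$, so
that $n\leq 5$. Passing to Sylow subgroups gives condition~(v) below, from which
the assertion about the motive follows in a few lines.

\begin{stmt}{Theorem B}
Let $S$ be a geometrically rational $k$-surface, and let $T$ be the $k$-torus
whose character lattice is $\Pic\bar{S}$. The following conditions are equivalent.
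\begin{itemize}
\item[(i)] $S$ has $0$-dimensional motive in $\Chow(k)$.
\item[(ii)] $S$ has a $0$-cycle of degree~$1$, and $\Pic\bar{S}$ is invertible.
\item[(iii)] $S$ has a $0$-cycle of degree~$1$, and $\CH_{0}(k(S)\times_{k}S)$
has no torsion.
\item[(iv)] For every $T$-torsor $Y$ over~$S$, every smooth compactification
$Y^{c}$ of~$Y$, and every field $K\supseteq k$, the map
$\deg:\CH_{0}(K\times_{k}Y^{c})\too\Z$ is bijective.
\item[(v)] There are finite extensions $l_{1},\ldots,l_{m}$ of~$k$, whose
degrees have greatest common divisor~$1$, such that $l_{j}\times_{k}S$ is
$l_{j}$-rational for every~$j$.
\end{itemize}
\end{stmt}

The equivalence of (i)--(iv) is Theorem~B of~\cite{Gi15}, where
(iii)~$\Rightarrow$~(ii) is due to Colliot-Th\'el\`ene. The implication
(ii)~$\Rightarrow$~(v) appears to be new. The surface $S$ itself need not be
rational, see~\cite{BCSS85,TsZh26}.

\smallbreak

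The closest earlier work is Colliot-Th\'el\`ene's paper~\cite{CT17}. It shows
that a geometrically rational surface with a point and invertible Picard lattice
is rational if it is split by a {\it cyclic} extension. That proof starts from
the same classification as ours and continues case by case, using tables of
conjugacy classes in Weyl groups. Tschinkel and Yang~\cite{TsYa18} study
non-cyclic actions for del Pezzo surfaces. A variant of~(v) occurs
in~\cite[Cor.\ 1.4]{CT17}, whose proof notes that it implies universal
triviality of~$\CH_{0}$. Reduction to Sylow subgroups followed by a transfer is
of course a standard device. Other borrowed arguments are credited where they
occur.

\smallbreak

The proof of Theorem~A consists of \ref{Lattice}--\ref{Sylow} and~\ref{ProofA}.
Theorem~B is completed in \ref{Diagonal} and~\ref{Torsors}.

\section{Preliminaries and notations}

\begin{emptythm}
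\label{Notations}
{\it Conventions.}
The field $k$ is always perfect, and its finite extensions are taken
inside~$\bar{k}$. For a $k$-scheme $X$ and a field $K\supseteq k$ we write
$X_{K}:=K\times_{k}X$ and $\bar{X}:=X_{\bar{k}}$. A {\it surface} is smooth,
projective and geometrically integral.

\smallbreak

For a profinite group $G$, a {\it $G$-lattice} is a free $\Z$-module of finite
rank with a continuous $G$-action. It is a {\it permutation lattice} if it has
a $G$-stable basis. An invertible lattice $\Lambda$ remains invertible over
every open subgroup. If $N$ is an open normal subgroup, then $\Lambda^{N}$ is
an invertible $G/N$-lattice, because the $N$-invariants of a permutation lattice
have the $N$-orbit sums as a basis.
\end{emptythm}

\begin{emptythm}
\label{Motives}
{\it Chow motives.}
We follow the covariant convention of~\cite{Gi15} and denote a smooth projective
$k$-scheme and its motive by the same letter. Thus
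$\hom_{k}(X,Y)=\CH_{\dim X}(X\times_{k}Y)$ for irreducible~$X$. The Tate motives
are written $\Tm(i)$, and $\CH_{i}(M):=\hom_{k}(\Tm(i),M)$. The following is
well known, cf.~\cite[Sect.\ 7]{ChMe06}.

\begin{stmt}{Lemma}
If $M$ is $0$-dimensional, then every $\CH_{i}(\bar{M})$ is an invertible
$G_{k}$-lattice. The functor $M\mapsto\CH_{\ast}(\bar{M})$ from $0$-dimensional
motives to graded $G_{k}$-modules is fully faithful.
\end{stmt}

\begin{proof}
Both claims pass to finite sums and direct summands. So let $M=(\Spec E)(i)$ and
$N=(\Spec F)(j)$, and let $A$ and $B$ be the sets of $\bar{k}$-points of
$\Spec E$ and $\Spec F$. Then $\CH_{\ast}(\bar{M})$ is $\Z[A]$, placed in
degree~$i$. The group $\hom_{k}(M,N)=\CH_{i-j}(\Spec(E\otimes_{k}F))$ is zero
for $i\neq j$. For $i=j$ it is free on the $G_{k}$-orbits in $A\times B$, and an
orbit acts through its characteristic function, read as a matrix. These matrices
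form a basis of $\Hom_{G_{k}}(\Z[A],\Z[B])$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{Surfaces}
{\it Surfaces.}
A birational map of $k$-surfaces becomes a morphism after finitely many
blow-ups of the source at closed points. A birational morphism $S'\too S$ is a
composite of such blow-ups, see~\cite[\S 21]{Ma86}, and so
\begin{equation}
\label{PicEq}
\Pic\bar{S}'\,\simeq\,\Pic\bar{S}\oplus P
\end{equation}
for a permutation lattice~$P$. Every surface has a birational morphism onto a
{\it minimal} surface, that is, onto one which is not a blow-up of another
$k$-surface.

\smallbreak

Let $S$ be geometrically rational, with canonical class $\omega$ and
intersection form $(-,-)$. Then $\Pic\bar{S}$ is a lattice, $\Pic S$ is a
subgroup of finite index in $(\Pic\bar{S})^{G_{k}}$, and Noether's formula reads
\begin{equation}
\label{NoetherEq}
(\omega,\omega)\,=\,10-\rk\Pic\bar{S}\,.
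\end{equation}

\begin{stmt}{Theorem (Enriques, Manin, Iskovskikh)}
Let $S$ be a minimal geometrically rational $k$-surface.
\begin{itemize}
\item[(a)] Either $\rk\Pic S=1$ and $S$ is a del Pezzo surface, or
$\rk\Pic S=2$ and $S$ is a conic bundle, with smooth generic fibre, over a
smooth conic.
\item[(b)] If $(\omega,\omega)\geq 5$ and $S(k)\neq\emptyset$, then $S$ is
$k$-rational.
\end{itemize}
\end{stmt}

Part (a) is \cite[Thm.\ 1]{Is79}. For del Pezzo surfaces part (b) is
\cite[Thm.\ 2.1]{VA13}. A conic bundle as in~(b) has base $\P^{1}_{k}$ and
$8-(\omega,\omega)\leq 3$ singular geometric fibres, and for this case see
\cite[Thm.\ 2]{Is70} and \cite[Thms.\ 4 and 5]{Is79}. Both cases are also
recalled in \cite[Props.\ 2.2 and 3.1]{CT17}.
\end{emptythm}

\begin{emptythm}
\label{Cycles}
{\it Zero cycles.}
The following standard transfer argument, cf.~\cite[Prop.\ 6.4]{CTCo79}, is
needed only for Theorem~B.

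\begin{stmt}{Lemma}
Let $X$ be a smooth, proper and geometrically integral $k$-variety which becomes
stably rational over an extension $l/k$ of finite degree~$d$. Then $d$
annihilates the kernel and the cokernel of $\deg:\CH_{0}(X_{K})\too\Z$ for every
field $K\supseteq k$.
\end{stmt}

\begin{proof}
Write $K\otimes_{k}l$ as a product of fields~$L_{i}$. The group $\CH_{0}$ with
its degree map is a birational invariant of smooth proper varieties
(\cite[Ex.\ 16.1.11]{Fu84}, whose proof is valid over any field), and it is
unchanged by taking the product with a projective space. Hence
$\deg:\CH_{0}(X_{L_{i}})\too\Z$ is bijective. Pull-back followed by push-forward
along $X_{L_{i}}\too X_{K}$ is multiplication by $[L_{i}:K]$, so this number
annihilates the kernel. Pushing forward a cycle of degree~$1$ shows that it also
annihilates the cokernel. Finally $\sum_{i}[L_{i}:K]=d$.
\end{proof}
\end{emptythm}

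\section{Invertible lattices over $p$-groups and rationality of surfaces}

\begin{emptythm}
\label{Lattice}
{\it Orbit lengths and Gram determinants.}
Let $p$ be a prime. We count $1$ as a power of~$p$.

\begin{stmt}{Lemma}
Let $G$ be a finite $p$-group, let $\Lambda$ be an invertible $G$-lattice with a
$G$-invariant bilinear form $(-,-):\Lambda\times\Lambda\too\Z$, and put
$r:=\rk\Lambda^{G}$. Then there are powers $q_{1},\ldots,q_{r}$ of~$p$ such that
$$
q_{1}+\ldots+q_{r}\,=\,\rk\Lambda
\qquad\mbox{and}\qquad
q_{1}\cdots q_{r}\;\mbox{ divides }\;\det\big((x_{i},x_{j})\big)_{1\leq i,j\leq r}
$$
for all $x_{1},\ldots,x_{r}\in\Lambda^{G}$.
\end{stmt}

\begin{proof}
We first recall why $\Lambda_{p}:=\Z_{p}\otimes\Lambda$ has a $G$-stable basis
over the $p$-adic integers. The ring $\Z_{p}[G]$ is local \cite[(5.25)]{CuRe81},
so the cyclic modules $\Z_{p}[G/H]$ are indecomposable. As $\Lambda_{p}$ is a
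direct summand of a finite sum of such modules, it is itself such a sum by the
Krull--Schmidt theorem \cite[(6.12)]{CuRe81}.

The orbit sums of a $G$-stable basis form a basis of
$(\Lambda_{p})^{G}=\Z_{p}\otimes\Lambda^{G}$, so there are $r$ orbits. Let
$q_{t}$ be the length of the $t$-th orbit, $e_{t}$ one of its members, and
$s_{t}$ its sum. The $q_{t}$ are powers of~$p$ which add up to $\rk\Lambda$.
Since $x_{j}$ is invariant, we have $(s_{t},x_{j})=q_{t}\,(e_{t},x_{j})$.
Writing $x_{i}=\sum_{t}a_{it}s_{t}$ with $a_{it}\in\Z_{p}$, we get
$$
\det\big((x_{i},x_{j})\big)\,=\,
\det(a_{it})\cdot q_{1}\cdots q_{r}\cdot\det\big((e_{t},x_{j})\big)\,.
$$
Thus the $p$-power $q_{1}\cdots q_{r}$ divides the left hand side in~$\Z_{p}$,
and hence in~$\Z$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{pGroup}
{\bfseries Theorem.}
{\it
Let $S$ be a geometrically rational $k$-surface with a rational point. If
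$\Pic\bar{S}$ is invertible and $G_{k}$ acts on it through a finite $p$-group,
then $S$ is $k$-rational.
}

\begin{proof}
By~(\ref{PicEq}) the hypotheses pass to a minimal model, so let $S$ be minimal.
Put $\Lambda:=\Pic\bar{S}$ and $n:=\rk\Lambda$. By~(\ref{NoetherEq}) and
Theorem~\ref{Surfaces}(b) it suffices to show that $n\leq 5$. Let $G$ be the
image of $G_{k}$ in the automorphism group of~$\Lambda$. Then $\Lambda$ is an
invertible $G$-lattice by~\ref{Notations}, and we apply Lemma~\ref{Lattice} to
the intersection form. By Theorem~\ref{Surfaces}(a) there are two cases.

\smallbreak

Suppose $r=1$. Then $n=q_{1}$ divides $(\omega,\omega)=10-n$. So $n$ is a power
of~$p$ dividing~$10$, and $n\leq 5$.

\smallbreak

Suppose $r=2$, so that $S$ is a conic bundle. The class $f$ of a fibre of
$\bar{S}\too\P^{1}_{\bar{k}}$ is $G$-invariant. We have $(f,f)=0$, and
$(\omega,f)=-2$ by adjunction. The Gram determinant of $\omega,f$ is
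therefore~$-4$. So $q_{1}q_{2}$ divides~$4$, and $n=q_{1}+q_{2}\leq 5$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{Sylow}
{\bfseries Corollary.}
{\it
In Theorem~B, condition~(ii) implies condition~(v).
}

\begin{proof}
Let $p$ be a prime. As $S$ has a $0$-cycle of degree~$1$, it has a point over a
finite extension $k'/k$ of degree prime to~$p$. Choose a finite Galois extension
$L/k'$ such that $G_{L}$ acts trivially on $\Pic\bar{S}$, and let $l$ be the
fixed field of a Sylow $p$-subgroup of $\Gal(L/k')$. Then $[l:k]$ is prime
to~$p$, and $S_{l}$ is $l$-rational by Theorem~\ref{pGroup}. So the degrees of
the finite extensions over which $S$ is rational generate an ideal of $\Z$ which
is contained in no $p\Z$. Hence finitely many of them generate~$\Z$.
\end{proof}
\end{emptythm}

\section{The motive and the zero cycles of a geometrically rational surface}

\noindent
From now on $S$ is a geometrically rational $k$-surface, and (i)--(v) are the
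conditions of Theorem~B.

\begin{emptythm}
\label{ProofA}
{\it Proof of Theorem~A.}
In view of Corollary~\ref{Sylow}, it remains to prove (v)~$\Rightarrow$~(i) and
(i)~$\Rightarrow$~(ii).

\smallbreak

(v)~$\Rightarrow$~(i). Put $d_{j}:=[l_{j}:k]$ and choose integers $a_{j}$ with
$\sum_{j}a_{j}d_{j}=1$. By~\ref{Surfaces} there is a birational morphism
$Z_{j}\too S_{l_{j}}$, where $Z_{j}$ is obtained from $\P^{2}_{l_{j}}$ by
successive blow-ups at closed points. We regard $Z_{j}$ as a scheme over~$k$.
Since $k$ is perfect, $Z_{j}$ and the centres of the blow-ups are smooth and
projective over~$k$. The projective bundle and blow-up formulas~\cite{Ma68} give
$$
Z_{j}\,\simeq\,\Spec l_{j}\,\oplus\,(\Spec E_{j})(1)\,\oplus\,(\Spec l_{j})(2)
$$
in $\Chow(k)$, where $E_{j}$ is the product of $l_{j}$ and the residue fields of
the centres.

The composite $\pi_{j}:Z_{j}\too S_{l_{j}}\too S$ is generically finite of
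degree~$d_{j}$. Let $\alpha_{j}\in\hom_{k}(Z_{j},S)$ be its graph, and
$\beta_{j}\in\hom_{k}(S,Z_{j})$ the transposed graph. By
\cite[Prop.\ 16.1.1]{Fu84} we have
$$
\alpha_{j}\circ\beta_{j}\,=\,(\pi_{j},\pi_{j})_{\ast}[Z_{j}]
\,=\,d_{j}\,[\Delta_{S}]\,=\,d_{j}\id_{S}\,,
$$
where $\Delta_{S}\subset S\times_{k}S$ is the diagonal. Hence
$\sum_{j}\alpha_{j}\circ(a_{j}\beta_{j})=\id_{S}$, and $S$ is a direct summand
of the $0$-dimensional motive $\bigoplus_{j}Z_{j}$.

\smallbreak

(i)~$\Rightarrow$~(ii). By Lemma~\ref{Motives} the lattice
$\Pic\bar{S}=\CH_{1}(\bar{S})$ is invertible, and $\CH_{0}(S)=\hom_{k}(\Tm,S)$
maps bijectively onto $\CH_{0}(\bar{S})^{G_{k}}$. Since $\bar{S}$ is rational,
the degree identifies $\CH_{0}(\bar{S})$ with the trivial module~$\Z$. So $S$
has a $0$-cycle of degree~$1$.
\qed
\end{emptythm}

\begin{emptythm}
\label{Explicit}
{\it Explicit decompositions.}
The decompositions obtained in~\cite{Gi15} can be recovered from Theorem~A.
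Assume~(ii), and let $E$ be any \'etale $k$-algebra such that $\Pic\bar{S}$ is a
direct summand of $\CH_{0}(\overline{\Spec E})$. Since $S$ is $0$-dimensional,
the full faithfulness in Lemma~\ref{Motives} shows that $S$ is a direct summand
of $\Tm\oplus(\Spec E)(1)\oplus\Tm(2)$. If a complement of $\Pic\bar{S}$ is the
permutation lattice of an \'etale algebra~$F$, the same lemma gives
$$
S\oplus(\Spec F)(1)\,\simeq\,\Tm\oplus(\Spec E)(1)\oplus\Tm(2)\,.
$$
\end{emptythm}

\begin{emptythm}
\label{Diagonal}
{\it Zero cycles over the function field.}
We now know that (i), (ii) and~(v) are equivalent. For Theorem~B it remains to
show (v)~$\Rightarrow$~(iv)~$\Rightarrow$~(iii)~$\Rightarrow$~(ii). We begin with
the last implication, which Colliot-Th\'el\`ene proved by means of universal
torsors \cite[Appendix]{Gi15}. We use instead the decomposition of the diagonal
of Bloch and Srinivas~\cite{BlSr83}.

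\begin{proof}[Proof of {\rm (iii)~$\Rightarrow$~(ii)}]
Let $z\in\CH_{0}(S)$ have degree~$1$. The surface $S$ is rational over some
finite extension of~$k$, so the kernel of the degree map on $\CH_{0}(S_{k(S)})$
is torsion by Lemma~\ref{Cycles}. By~(iii) it is zero. Hence
$[\Delta_{S}]-[S]\times z$ vanishes on the generic fibre of
$\pr_{1}:S\times_{k}S\too S$, and therefore on $U\times_{k}S$ for some dense open
$U\subseteq S$. Shrinking~$U$, we may assume that its complement is a reduced
curve $\iota:D\hookrightarrow S$. The localization sequence gives
$\gamma\in\CH_{2}(D\times_{k}S)$ with
\begin{equation}
\label{DiagEq}
[\Delta_{S}]\,=\,[S]\times z\,+\,(\iota\times\id_{S})_{\ast}(\gamma)\,.
\end{equation}
As $\gamma$ is defined over~$k$, the homomorphism
$$
\varphi:\Pic\bar{S}\too\CH_{1}(\bar{D})\,,\qquad
\mathcal{L}\longmapsto
\pr_{1\ast}\big(c_{1}(\pr_{2}^{\ast}\mathcal{L})\cap\bar{\gamma}\big)
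$$
is $G_{k}$-linear. Apply the operation
$\pr_{1\ast}(c_{1}(\pr_{2}^{\ast}\mathcal{L})\cap -)$ to~(\ref{DiagEq})
over~$\bar{k}$. The diagonal gives the class of $\mathcal{L}$ in
$\CH_{1}(\bar{S})=\Pic\bar{S}$. The term $[S]\times z$ gives~$0$, because
$\pr_{2}^{\ast}\mathcal{L}$ is trivial on each $\bar{S}\times\{x\}$. The last
term gives $\iota_{\ast}\varphi(\mathcal{L})$ by the projection formula. So
$\iota_{\ast}\circ\varphi=\id$, and $\Pic\bar{S}$ is a direct summand of
$\CH_{1}(\bar{D})$. The latter is the permutation lattice on the irreducible
components of~$\bar{D}$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{Torsors}
{\it Torsors.}
Condition~(v) reduces~(iv) to the case of a rational surface, where the usual
torsor argument of Colliot-Th\'el\`ene and Sansuc applies,
cf.~\cite[Prop.\ 3]{BCSS85}.

\begin{proof}[Proof of {\rm (v)~$\Rightarrow$~(iv)}]
Let $l$ be one of the fields~$l_{j}$. Some $l$-surface has birational morphisms
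to both $S_{l}$ and~$\P^{2}_{l}$. So~(\ref{PicEq}) gives
$\Pic\bar{S}\oplus P\simeq Q$ with permutation $G_{l}$-lattices $P$ and~$Q$.
Dually $T_{l}\times_{l}T_{P}\simeq T_{Q}$, where the tori $T_{P}$ and $T_{Q}$ are
products of Weil restrictions of~$\mathbb{G}_{\rm m}$. These two tori are
$l$-rational, and $\HM^{1}(l(S),T_{Q})=0$ by Shapiro's lemma and the classical
Hilbert Theorem~90. Hence $\HM^{1}(l(S),T)=0$, and $Y_{l}$ is birational to
$S_{l}\times_{l}T_{l}$. Then $Y_{l}\times_{l}T_{P}$ is birational to the rational
variety $S_{l}\times_{l}T_{Q}$, so $Y^{c}_{l}$ is stably rational.

By Lemma~\ref{Cycles} every $[l_{j}:k]$ annihilates the kernel and the cokernel
of $\deg:\CH_{0}(Y^{c}_{K})\too\Z$. Both are therefore zero.
\end{proof}

\begin{proof}[Proof of {\rm (iv)~$\Rightarrow$~(iii)}]
Here we argue as Gille does. Every $k$-torus has a smooth projective
compactification~\cite{CTHaSk05}. If $T^{c}$ is one for~$T$, then
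$X:=S\times_{k}T^{c}$ compactifies the trivial torsor. The projection $X\too S$
carries a $0$-cycle of degree~$1$ on~$X$ to one on~$S$. It has a section, given
by the unit of~$T$. So $\CH_{0}(S_{k(S)})$ embeds into
$\CH_{0}(X_{k(S)})\simeq\Z$ and has no torsion.
\end{proof}

This completes the proof of Theorem~B.
\end{emptythm}

\end{document}
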